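\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsthm}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\ox}{\otimes}
\newcommand{\kk}{\Bbbk}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gC}{\mathfrak C}
\newcommand{\Lt}{L_{\ge2}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\D}{\Delta}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}
\numberwithin{equation}{section}


\begin{document}

\title{On syzygies and the diagonal of Priddy's resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorodentsev, Khoroshkin and Rudakov proved that the syzygy algebra of a commutative Koszul algebra $A$, such as the coordinate algebra of a highest weight orbit, is isomorphic to the cohomology algebra of the ideal $\Lt$ in the Koszul dual Lie superalgebra $L$. We give a short proof. Priddy's complex is a free resolution of the trivial $\Lt$-module, it has an evident diagonal, and its algebra of cochains is the Koszul complex of $A$ itself. The isomorphism and its multiplicativity therefore come together from the uniqueness of free resolutions.
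\end{abstract}

\maketitle

\section*{Introduction}

While studying Berkovits' pure spinor formalism, Movshev and Schwarz \cite{MS1} found that the syzygies of the variety of ten-dimensional pure spinors are the cohomology of a Lie superalgebra. Gorodentsev, Khoroshkin and Rudakov made this a general theorem\footnote{see \cite[Theorems 3.6.1 and 3.6.3]{GKR}; the Frobenius structure and the computation for $\mathrm{Gr}(2,N)$ in that paper are separate results, which we do not discuss}. Let $A=S(V^*)/(Q)$ be a commutative Koszul algebra over a field $\kk$ of characteristic zero, and let $A^!=U(L)$ be its quadratic dual. Then there is an isomorphism of algebras
$$
R=\Tor^{S(V^*)}(A,\kk)\;\simeq\;H^\bullet(\Lt,\kk)\,.
$$
The product on the left comes from the Koszul complex $K=\Lambda V^*\ox A$, and the product on the right from the Chevalley complex $C^\bullet(\Lt)$.

In \cite{GKR} the isomorphism is obtained from a perturbation lemma and its multiplicativity from spectral sequences. The shortest proof we know in the literature uses the minimal model of $A$\footnote{see \cite[\S1.2]{GS} and \cite[\S3]{GGST}, where it is based on results of Avramov \cite{Av}; a version without the Koszul hypothesis is in \cite{CJPS}} and has three steps. The first compares resolutions of $\kk$ over $U(L)$ and shows that $C^\bullet(L)$ is a DG algebra resolution of $A$. The second and third show that the two arrows
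\begin{equation}\label{roof}
K\;\longleftarrow\;\Lambda V^*\ox C^\bullet(L)\;\longrightarrow\;C^\bullet(\Lt)
\tag{$*$}
\end{equation}
are quasi-isomorphisms.

The aim of this note is to show that the first step alone suffices, if it is carried out over $U(\Lt)$ instead of $U(L)$. Koszulity says that Priddy's complex $P=U(L)\ox A^*$ is a free resolution of $\kk$ over $U(L)$, hence over $U(\Lt)$. The coproducts of its two factors give it a diagonal, and then
$$
\Hom_{U(\Lt)}(P,\kk)=K\qquad\text{as DG algebras.}
$$
So the two sides of the theorem are one cup product algebra, computed from two resolutions. We need no intermediate algebra, filtration or homotopy transfer, and we do not use the isomorphism $H^\bullet(L,\kk)\simeq A$. The only results taken on trust are the Poincar\'e--Birkhoff--Witt theorem and the comparison theorem for resolutions.

The additive half of this argument is not new. Priddy's resolution \cite{Pr} is used to compute the cohomology of $L$ with coefficients in \cite[\S2.2]{MS2}, and together with Shapiro's lemma this gives the isomorphism of vector spaces. Closest to us is Vylegzhanin \cite[\S4]{Vy}, who restricts this resolution to the commutator subalgebra when $A$ is the face ring of a flag complex. It is also classical that the graded dual of $P$, being the minimal resolution of $\kk$ over $A$, admits a DG algebra structure\footnote{a theorem of Gulliksen and Schoeller, see \cite[\S6.3]{Av}}. What we add is the observation that the $L$-equivariant diagonal of $P$ accounts for the products, which makes the rest of the earlier proofs unnecessary.

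There are three sections. In \S1 we recall, with proofs, the textbook material on cup products; a reader who knows it needs only the conventions. In \S2 we prove the theorem. In \S3, which the proof does not use, we apply it to highest weight orbits, treat other subalgebras of $L$, and recover \eqref{roof}.

\section{Resolutions with a diagonal}

\subsection{Conventions}
Graded spaces have finite dimensional components, and duals and $\Hom$'s are taken in the graded sense. Let $\gn=\bigoplus_{m\ge1}\gn_m$ be a graded Lie superalgebra in which $\gn_m$ has the parity of $m$. Its enveloping algebra $U(\gn)$ is a Hopf superalgebra with counit $\e$ and coproduct $\D y=y\ox1+1\ox y$ for $y\in\gn$. It acts on tensor products through $\D$.

In a complex of graded $U(\gn)$-modules, an element $a$ of homological degree $j$ and internal degree $q$ has parity $|a|\equiv q-j$. Tensor products of algebras, modules and functionals obey the Koszul sign rule. Differentials preserve the internal degree and commute with $U(\gn)$ without signs. Accordingly, the differential of a tensor product is
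\begin{equation}\label{tens}
d(a\ox b)=a\ox db+(-1)^{|b|}\,da\ox b\,.
\end{equation}

We use two standard facts.

\smallskip
\noindent{\it The PBW theorem} \cite[\S21]{FHT}. Given an ordered homogeneous basis of a Lie superalgebra, the ordered monomials in which no odd element is repeated form a basis of its enveloping algebra. In particular, the enveloping algebra is a free left module over that of any graded subalgebra.

\smallskip
\noindent{\it The comparison theorem} \cite[ch.\,V, \S1]{CE}. Let $F\to\kk$ and $F'\to\kk$ be resolutions by graded $U(\gn)$-modules, with $F$ free. Then there is a morphism $F\to F'$ lifting the identity of $\kk$, and any two such morphisms are $U(\gn)$-linearly homotopic.

\subsection{Cup products}
Let $\e:F\to\kk$ be a free resolution over $U(\gn)$. A {\it diagonal\/} on $F$ is a morphism of complexes of graded $U(\gn)$-modules $\D:F\to F\ox F$ with $(\e\ox\e)\D=\e$. It equips the space of cochains
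$$
F^\vee=\Hom_{U(\gn)}(F,\kk)=(F/\gn F)^*\,,\qquad \delta\f=\f\circ d\,,
$$
with the product $\f\psi=(\f\ox\psi)\circ\D$. By \eqref{tens},
$\delta(\f\psi)=(\delta\f)\,\psi+(-1)^{|\f|}\f\,(\delta\psi)$, so the product passes to cohomology. The following lemma is classical\footnote{compare \cite[ch.\,XI]{CE}}.

\begin{lemma}\label{cup}
If $F$ and $F'$ are free resolutions of $\kk$ with diagonals $\D$ and $\D'$, then $H(F'^\vee)$ and $H(F^\vee)$ are canonically isomorphic bigraded algebras.
\end{lemma}

\begin{proof}
Take $f:F\to F'$ lifting the identity. By the comparison theorem it is a homotopy equivalence, unique up to homotopy. Since $\kk$ is a field, $F'\ox F'$ is again a resolution of $\kk$. Hence the two morphisms $\D'f$ and $(f\ox f)\D$ from $F$ to $F'\ox F'$ are homotopic. Composing them with $\f\ox\psi$, for cocycles $\f,\psi\in F'^\vee$, we see that $f^*(\f\psi)$ and $f^*(\f)f^*(\psi)$ are cohomologous.
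\end{proof}

\subsection{Chevalley's resolution}\label{chev}
We recall it in the form used in \cite[\S3.4]{GKR}. Let $\bar\gn$ be a copy of $\gn$ in homological degree $1$, hence of opposite parity. Make $\gn\oplus\bar\gn$ a Lie superalgebra containing $\gn$ by setting $[x,\bar y]=\overline{[x,y]}$ and $[\bar x,\bar y]=0$. By the PBW theorem,
$$
\gC(\gn)=U(\gn\oplus\bar\gn)=U(\gn)\ox S(\bar\gn)
$$
is free over $U(\gn)$. The formulas
$$
d\bar y=y\,,\quad dy=0\,,\qquad\qquad hy=m\bar y\,,\quad h\bar y=0\qquad(y\in\gn_m)
$$
are compatible with the brackets and define odd derivations of $\gC(\gn)$, with the Leibniz rule signed as in \eqref{tens}. Evaluating on generators gives three identities: $d^2=0$; $\D d=d\D$ for the coproduct $\D$ of $U(\gn\oplus\bar\gn)$; and $dh+hd$ is multiplication by the internal degree. As $\operatorname{char}\kk=0$, the last one shows that $\gC(\gn)$ is exact in positive internal degrees. Thus $\gC(\gn)$ is a free resolution of $\kk$ with diagonal $\D$.

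Its cochains form the Chevalley DG algebra $C^\bullet(\gn)=S(\bar\gn)^*$. The product is the shuffle product, and the differential is dual to the bracket, since $d(\bar x\bar y)\equiv(-1)^{|y|}\,\overline{[x,y]}$ modulo $\gn\,\gC(\gn)$. By definition, its cohomology is the algebra $H^\bullet(\gn,\kk)$. By Lemma \ref{cup}, {\it every free resolution of\/ $\kk$ with a diagonal computes this algebra.}

\section{Syzygies of a commutative Koszul algebra}

\subsection{The algebra of syzygies}
Let $V$ be a finite dimensional vector space, with dual bases $v_i\in V$ and $x_i\in V^*$. Let $S=S(V^*)$ and $A=S/(Q)$, where $Q\subset S^2V^*$. Write $\theta_i$ for odd copies of the $x_i$. The Koszul complex of $A$ is the supercommutative DG algebra
$$
K=\Lambda V^*\ox A=\Lambda(\theta_1,\theta_2,\dots)\ox A\,,\qquad
\partial=\sum_i x_i\,\frac{\partial}{\partial\theta_i}\,.
$$
Its homology is the {\it algebra of syzygies\/} $R=\Tor^S(A,\kk)$. The space $R_{p,q}$ of syzygies of order $p$ and degree $q$ is the homology at $\Lambda^pV^*\ox A_{q-p}$.

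\subsection{Priddy's resolution}
The Koszul dual Lie superalgebra $L=\bigoplus_{m\ge1}L_m$ is generated by the odd space $L_1=V$, subject to the relations
\begin{equation}\label{rel}
\sum_{i,j}\alpha(x_ix_j)\,[v_i,v_j]=0\qquad\text{for all }\alpha\in A_2^*\,.
\end{equation}
Its enveloping algebra $U=U(L)$ is the quadratic dual $A^!$. Put $\Lt=\bigoplus_{m\ge2}L_m$.

The graded dual $A^*$ is an $A$-module and a coalgebra:
$$
(a\alpha)(b)=\alpha(ab)=(\D\alpha)(a\ox b)\,.
$$
We give $A_j^*$ homological and internal degree $j$, so that $A^*$ is even. Priddy's complex is
$$
P=U\ox A^*\,,\qquad d(u\ox\alpha)=\sum_i uv_i\ox x_i\alpha\,.
$$
The algebra $A$ is {\it Koszul\/} if $P$ is a resolution of $\kk$\footnote{this is the first of the equivalent definitions in \cite[\S3.3]{GKR}; see also \cite[ch.\,2]{PP}}.

\begin{lemma}\label{diag}
The map
$$
\D(u\ox\alpha)=\D u\ox\D\alpha\;\in\;(U\ox U)\ox(A^*\ox A^*)=P\ox P
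$$
is a morphism of complexes of $U$-modules, and $(\e\ox\e)\D=\e$.
\end{lemma}

\begin{proof}
The map is $U$-linear because the coproduct of $U$ is multiplicative, and the last identity is clear. Since $A$ is commutative,
$$
(x_i\ox1)\D\alpha=\D(x_i\alpha)=(1\ox x_i)\D\alpha\,;
$$
indeed, all three send $a\ox b$ to $\alpha(x_iab)$. The sign in \eqref{tens} is exactly the sign of right multiplication by $v_i\ox1$ in $U\ox U$. Therefore
\begin{align*}
d\D(u\ox\alpha)
&=\sum_i\D u\,(1\ox v_i)\ox(1\ox x_i)\D\alpha+\sum_i\D u\,(v_i\ox1)\ox(x_i\ox1)\D\alpha\\
&=\sum_i\D u\,\D v_i\ox\D(x_i\alpha)=\D d(u\ox\alpha)\,.\qedhere
\end{align*}
\end{proof}

\subsection{The Koszul complex as an algebra of cochains}
It remains to restrict $P$ to $\Lt$.

\begin{theorem}[\cite{GKR}]\label{main}
For every commutative Koszul algebra $A$ there is a canonical isomorphism of algebras\footnote{some conventions multiply the product of classes of bidegrees $(p,q)$ and $(p',q')$ by $(-1)^{(q-p)p'}$, compare \cite[\S2.2]{GKR}; an isomorphism preserving bidegrees is unaffected when both sides are twisted in this way} $R\simeq H^\bullet(\Lt,\kk)$, under which
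$$
R_{p,q}\simeq H^{q-p}(\Lt,\kk)_q\qquad\text{for all }p,\,q\,.
$$
\end{theorem}

\begin{proof}
Put $\gn=\Lt$. By the PBW theorem $U$ is free over $U(\gn)$. So $P$ is a free resolution of $\kk$ over $U(\gn)$, and it has a diagonal by Lemma \ref{diag}. By Lemma \ref{cup}, applied to $P$ and $\gC(\gn)$, the algebra $H^\bullet(\gn,\kk)$ is the cohomology of $P^\vee=(P/\gn P)^*$. We claim that $P^\vee=K$.

Since $\gn$ is an ideal and $L/\gn=V$ is odd and abelian, $U/\gn U=U(L/\gn)=\Lambda V$ as Hopf superalgebras. Hence $P/\gn P$ is the tensor product of the coalgebras $\Lambda V$ and $A^*$. The algebra dual to $\Lambda V$ is the exterior algebra on the functionals $\theta_j$ dual to the $v_j$. Thus $P^\vee=\Lambda V^*\ox A=K$ as algebras.

Both $\delta$ and $\partial$ are odd derivations, so it is enough to compare them on generators. For $u\in\Lambda V$ and $\alpha\in A^*$ we have
\begin{align*}
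(\delta x_j)(u\ox\alpha)&=\sum_i\e(uv_i)\,\alpha(x_ix_j)=0\,,\\
(\delta\theta_j)(u\ox\alpha)&=\sum_i\theta_j(uv_i)\,\alpha(x_i)=\e(u)\,\alpha(x_j)\,.
\end{align*}
So $\delta x_j=0$ and $\delta\theta_j=x_j$, that is, $\delta=\partial$. Finally, $\Lambda^pV^*\ox A_{q-p}$ consists of the cochains of cohomological degree $q-p$ and internal degree $q$.
\end{proof}

\section{Examples and complements}

\subsection{Orbits and other subalgebras}
The isomorphism of Theorem \ref{main} commutes with every $g\in\mathrm{GL}(V)$ that preserves $Q$. Indeed, $g$ acts on $P$ and on $\gC(\Lt)$, and if $f$ is a comparison morphism between them, then so is $gfg^{-1}$.

\begin{example}[highest weight orbits]
Let $V$ be an irreducible representation of a complex semisimple group $G$, and let $X\subset\mathbb P(V)$ be the orbit of the highest weight line. The projective coordinate algebra of $X$ is Koszul \cite{Bz}. Hence its syzygy algebra is $G$-equivariantly isomorphic to $H^\bullet(\Lt,\mathbb C)$.
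\end{example}

\begin{example}[other subalgebras]
The first paragraph of the proof of Theorem \ref{main} applies to any graded subalgebra $\gn\subset L$. It shows that $H^\bullet(\gn,\kk)$ is the cohomology algebra of $(U/\gn U)^*\ox A$.

For $\gn=L$ this is the isomorphism $H^\bullet(L,\kk)\simeq A$ with which the earlier proofs begin.

For $\gn=L_{\ge3}$, symmetrization identifies the coalgebra $U/\gn U=U(L/\gn)$ with $\Lambda V\ox S(L_2)$, and $v_iv_j$ with $v_i\wedge v_j+\frac12[v_i,v_j]$. We obtain the DG algebra $\Lambda V^*\ox S(L_2^*)\ox A$ with
$$
\delta\theta_j=x_j\,,\qquad
\delta y=\frac12\sum_{i,j}y([v_i,v_j])\,\theta_ix_j\quad(y\in L_2^*)\,.
$$
This is the Berkovits complex of $A$. So the same argument shows that its homology is $H^\bullet(L_{\ge3},\kk)$, which is the main theorem of \cite{GGST}.
\end{example}

\subsection{The level of DG algebras}
The minimal model proof connects $K$ and $C^\bullet(\Lt)$ by morphisms of DG algebras. This refinement also follows from our point of view.

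\begin{proposition}
There are quasi-isomorphisms of DG algebras \eqref{roof} inducing the isomorphism of Theorem \ref{main}.
\end{proposition}

\begin{proof}
The elements $\bar v_i\in\gC(L)$ are even and commute. Identify the coalgebra of polynomials in them with $S^*$, letting $x_i$ act as $\partial/\partial\bar v_i$. Then $A^*\subset S^*$ gives a $U$-linear inclusion $P\subset\gC(L)$ compatible with the diagonals. For $\alpha\in S^*$, the relation $\bar v_iv_j=v_j\bar v_i-\overline{[v_i,v_j]}$ yields
$$
d\alpha=\sum_iv_i\cdot(x_i\alpha)-\frac12\sum_{i,j}\overline{[v_i,v_j]}\cdot(x_ix_j\alpha)\,.
$$
If $\alpha\in A^*$, the second sum vanishes by \eqref{rel}. So the inclusions
$$
P\;\subset\;\gC(L)\;\supset\;\gC(\Lt)
$$
are morphisms of free resolutions of $\kk$ over $U(\Lt)$, and they commute with the diagonals. By the comparison theorem they are homotopy equivalences. Applying $\Hom_{U(\Lt)}(\,\cdot\,,\kk)$ gives \eqref{roof}, since $\gC(L)/\Lt\,\gC(L)=\Lambda V\ox S(\bar L)$ as a coalgebra.
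\end{proof}

\end{document}
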